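\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[A zero energy criterion for weak dispersion]{A zero energy criterion for weak dispersive estimates with long range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the global in time local smoothing estimate for the Schr\"odinger equation in $\R^d$, $d\ge2$, when the potential is the sum of a repulsive long range term and an arbitrary term of size $O(|x|^{-2})$. The estimate holds if and only if the spectral projections satisfy a weak Hardy inequality. Neither smallness nor regularity is required, and the critical Hardy constant is allowed. For $d\ge3$ and $|V|\le M|x|^{-2}$, the endpoint Strichartz estimate is shown to be equivalent to Hardy's inequality. Two examples show that smoothing can fail for nonnegative potentials which are only radially nonincreasing.
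\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a real potential on $\R^d$, $d\ge 2$, and let $H$ be a self-adjoint extension of the operator $-\Delta+V$ on $C_0^\infty(\R^d\setminus\{0\})$. This paper is about the solution $u=e^{itH}u_0$ of
\begin{equation}\label{ivp}
\left\{\begin{array}{l} i\partial_tu-\Delta_xu+V(x)u=0,\qquad (x,t)\in\R^d\times\R,\\ u(x,0)=u_0(x),\end{array}\right.
\end{equation}
and about the local smoothing estimate
\begin{equation}\label{smooth}
\sup_{R>0}\frac1R\int_{B_R}\int_{-\infty}^\infty|D^{\frac12}e^{itH}u_0|^2\,dt\,dx\le C\|u_0\|_2^2 .
\end{equation}
Here $B_R=B(0,R)$ and $D^\alpha$ is the Fourier multiplier $|\xi|^\alpha$. Estimates of this type for $V=0$ are due to \cite{CS}, \cite{S} and \cite{V}.

Barcel\'o, Ruiz, Vega and Vilela \cite[Theorem 1.1]{BRVV} proved \eqref{smooth}, and its analogue with the weight $V^{1/4}$ in place of $D^{1/2}$, under three assumptions: $d\ge3$, $V\ge0$, and
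\begin{equation}\label{virial}
\gamma V(x)+|x|\partial_rV(x)\le W(|x|)
\end{equation}
for some $\gamma>0$ and a small $W\ge0$. Small means $W(t)=ct^{-2}$ with $c<(d-1)(d-3)/2$ if $d>3$, and $\int_0^\infty tW(t)\,dt<1/2$ if $d=3$. We remove the smallness, include $d=2$, and replace the sign condition by one which is necessary and sufficient. We also show that $\gamma>0$ cannot be dispensed with.

We call $V$ \emph{admissible} if $V=U+q$, where $U$ and $q$ are real measurable functions such that:
\begin{itemize}
\item[i)] $U\ge0$ is locally bounded in $\R^d\setminus\{0\}$, and there is $\gamma>0$ for which $r\mapsto r^\gamma U(r\theta)$ is nonincreasing for every unit vector $\theta$;
\item[ii)] $|q(x)|\le M|x|^{-2}$ for some $M<\infty$.
\end{itemize}
The spectral projection of $H$ on an interval $I$ is denoted by $\PP_I$.

\begin{theorem}\label{main}
Let $d\ge2$ and let $V$ be admissible. The following are equivalent.
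\begin{itemize}
\item[a)] There is a constant $K$ such that
\begin{equation}\label{Z}
\|\PP_{(-\infty,\lambda]}f\|_{L^2(B_R)}\le KR\sqrt\lambda\,\|f\|_2\qquad\text{for all }R,\lambda>0,\ f\in L^2 .
\end{equation}
\item[b)] Estimate \eqref{smooth} holds together with
\begin{equation}\label{weight}
\sup_{R>0}\frac1R\int_{B_R}\Big(|V|^{\frac12}+\frac1{|x|}\Big)\int_{-\infty}^\infty|e^{itH}u_0|^2\,dt\,dx\le C\|u_0\|_2^2 .
\end{equation}
\end{itemize}
The constants in {\rm b)} depend only on $d,\gamma,M,K$. If $d\ge3$, then \eqref{smooth} alone implies {\rm a)}.

Moreover, {\rm a)} holds with an absolute constant $K$ if $H$ is the Friedrichs extension and
\begin{equation}\label{lower}
V(x)\ge-\frac{(d-2)^2}{4|x|^2}.
\end{equation}
\end{theorem}

Condition \eqref{Z} is a weak form of Hardy's inequality
\begin{equation}\label{hardy}
\big\||x|^{-1}u\big\|_2^2\le K_1\langle Hu,u\rangle,\qquad u\in D(H),
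\end{equation}
which implies it with $K^2=K_1$. Unlike \eqref{hardy}, it holds for the Laplacian in the plane and for the critical inverse square potential. In terms of \eqref{virial} we obtain the following.

\begin{corollary}\label{cor}
Let $d\ge2$, and let $V$ be locally bounded in $\R^d\setminus\{0\}$ and locally absolutely continuous on rays. Assume \eqref{lower}, and assume \eqref{virial} for some $\gamma>0$ and some $W\ge0$ with
\begin{equation}\label{W}
\sup_{R>0}\int_R^{2R}tW(t)\,dt<\infty .
\end{equation}
Then the Friedrichs extension satisfies \eqref{smooth} and \eqref{weight}.
\end{corollary}

For $V\ge0$, local boundedness can be relaxed to local integrability (Remark \ref{rough}). The constant in \eqref{lower} is sharp, since for a larger one the inverse square potential has no nonnegative extension. Theorem \ref{main} applies, for instance, to:
\begin{itemize}
\item[i)] $V=V_\infty(x/|x|)|x|^{-\alpha}+q$, where $\alpha>0$, $V_\infty\ge0$ is bounded, and $q$ is any measurable function with $-(d-2)^2/4\le|x|^2q\le M$;
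\item[ii)] any bounded $V\ge0$ for which $|x|^\gamma V$ is radially nonincreasing outside some ball, whatever barriers it has inside.
\end{itemize}

After \cite{BRVV}, the closest result is due to Mizutani \cite{M1}, who builds on \cite{BVZ} and \cite{BM}. It gives \eqref{smooth} for $d\ge3$, $|x|V\in L^{d,\infty}$ and $x\cdot\nabla V\in L^{d/2,\infty}$, provided that both $-\Delta+V$ and $-\Delta-V-x\cdot\nabla V$ dominate a positive multiple of $-\Delta$. Long range potentials are treated in \cite[Section 2]{BM}, with the weight $|x|^{-1}$ for $d\ge3$, under a positivity condition of the same kind and a bound on $(x\cdot\nabla)^2V$. Large potentials with no repulsion appear in \cite{Dan} and \cite{M3}. There the perturbation is compact in a suitable sense, which $|x|^{-2}$ is not. For the exact potential $c|x|^{-2}$ see \cite{BPST1} and, at the critical constant, \cite{M2}. Some of these papers allow singularities away from the origin, and we do not cover those.

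Our second result concerns the resolvent $R_H(z)=(H-z)^{-1}$. The spaces $X$ and $X^*$ are recalled at the end of this section.

\begin{theorem}\label{res}
Let $d\ge2$, let $V$ be admissible and assume \eqref{Z}. Then
\begin{equation}\label{AH}
|z|^{\frac12}\|R_H(z)f\|_X\le C\|f\|_{X^*},\qquad z\notin[0,\infty),\ f\in L^2\cap X^* .
\end{equation}
If $\omega$ is measurable and $0\le\omega\le|x|^{-1}$, then $\omega R_H(z)\omega$ is bounded on $L^2$, uniformly in $z\notin[0,\infty)$, if and only if $\|\omega u\|_2^2\le K_1\langle Hu,u\rangle$ for some $K_1$ and all $u\in D(H)$.
\end{theorem}

A version of \eqref{AH} with weights $(1+|x|)^{-s}$, $s>1/2$, is proved in \cite[Theorem 1.2]{LLST} for $d\ge3$ and $V\ge0$ with $(1+|x|)^cV$ radially nonincreasing, $c>0$. The planar case is left open there. The potentials of \cite{LLST} are admissible: take $U=V$ outside $B_1$ and a multiple of $|x|^{-\gamma}$ inside. So \eqref{AH} gives the planar bound for each fixed value of the semiclassical parameter of that paper. We do not claim uniformity in that parameter.

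When $U=0$ we can also characterize the Strichartz estimates.

\begin{theorem}\label{str}
Let $d\ge3$ and $|V(x)|\le M|x|^{-2}$. Then
\begin{equation}\label{strich}
\|e^{itH}u_0\|_{L^2_tL_x^{2d/(d-2)}}\le C\|u_0\|_2
\end{equation}
holds if and only if $H$ satisfies Hardy's inequality \eqref{hardy}.
\end{theorem}

The other admissible exponents follow by interpolation. Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST2} proved \eqref{strich} under a hypothesis (A2), which implies \eqref{hardy}, and a hypothesis (A3) on $\partial_r(rV)$. Theorem \ref{str} shows that (A3) is superfluous.

Finally we turn to $\gamma=0$. This case, which includes potentials homogeneous of degree zero, is covered in \cite{BRV} for data in $W^{1/2,2}$. It is outside the reach of the proof in \cite{BRVV}, as noted in Remark 2.3 there. In fact \eqref{smooth} is false in this case.

\begin{theorem}\label{counter}
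Estimate \eqref{smooth} fails for suitable bounded potentials $V\ge0$ of each of the following kinds.
\begin{itemize}
\item[a)] $d\ge2$, $V$ is smooth and radial, $\partial_rV\le0$, and $V\le\kappa(|x|)|x|^{-2}$, where $\kappa\ge1$ is any prescribed function with $\kappa(r)\to\infty$ as $r\to\infty$.
\item[b)] $d\ge3$, and $V$ is homogeneous of degree zero and smooth away from the origin.
\end{itemize}
\end{theorem}

Part a) also shows that neither $M|x|^{-2}$ in ii) nor $W=Mt^{-2}$ in \eqref{virial} can be multiplied by a factor tending to infinity. Compare \cite{Duy}, where the potential is slightly more singular than $|x|^{-2}$ at the origin. The example in a) rests on the confinement of a quantum particle on a plateau described in \cite{GGLT}.

As in \cite{BRVV}, we pass from stationary estimates to \eqref{ivp} by Kato's theory \cite{K}. We do not go through a bound for $\nabla R_H(z)$ from $X^*$ to $X$, because it is false in this generality. Indeed, if $d\ge3$ and $V=-c|x|^{-2}$ with $(d-1)(d-3)<4c\le(d-2)^2$, the radial solutions behave like $|x|^{\nu-(d-2)/2}$ with $\nu<1/2$, and their gradient is not in $X$. Instead we rescale to energy one. Outside a small ball we use a Carleman estimate, obtained by the spherical energy method of \cite{CV} and \cite{Dat}; the way repulsion enters is as in \cite{LLST}. The new point is that \eqref{Z} controls the solution inside the ball by the solution outside. The two estimates then close with constants which are uniform over the whole scale invariant class.

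Section 2 contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, Section 3 those of Theorems \ref{res} and \ref{str}, and Section 4 that of Theorem \ref{counter}. The multiplier inequality is derived in Appendix 1, and the weights are constructed in Appendix 2.

\medskip\noindent{\bf Notation.}
We write $\|u\|$ for the norm of $L^2(\R^d)$ and $\|u\|_E$ for that of $L^2(E)$, $E\subset\R^d$. We set
$$A_L=\{L/2<|x|<2L\},\quad \tilde A_L=\{L/4<|x|<4L\},\quad C_j=\{2^j<|x|\le2^{j+1}\}.$$
The Agmon--H\"ormander norms \cite{AH} are
$$\|u\|_X^2=\sup_{R>0}\frac1R\|u\|_{B_R}^2,\qquad \|f\|_{X^*}=\sum_{j\in\mathbb Z}2^{j/2}\|f\|_{C_j},$$
$$\|u\|_{X_1}^2=\sup_{R\ge1}\frac1R\|u\|_{B_R}^2,\qquad \|f\|_{X_1^*}=\|f\|_{B_1}+\sum_{j\ge0}2^{j/2}\|f\|_{C_j}.$$
Thus $\int|fu|\le C\|f\|_{X_1^*}\|u\|_{X_1}$ and $\|u\|_{X_1}\le\|u\|\le\|u\|_{X_1^*}$. The norm and scalar product of $L^2(\Sp^{d-1})$ are $|\cdot|_\Sp$ and $(\cdot,\cdot)_\Sp$.

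By \emph{scaling} we mean replacing $V$ by $s^2V(sx)$, and $H$ by the corresponding unitary conjugate of $s^2H$. This preserves $\gamma$, $M$ and the constants in \eqref{smooth}, \eqref{Z}, \eqref{weight}, \eqref{hardy} and \eqref{strich}. Since $U\ge0$, we may decrease $\gamma$ in i), and we assume there that $\gamma\le1$.

\section{Repulsive potentials with large perturbations}

In this section and the next $V$ is admissible. We first work at energy one and then deduce Theorem \ref{main}.

\subsection{Estimates for the resolvent}

\begin{theorem}\label{core}
Assume \eqref{Z}. Every $u\in D(H)$ satisfies
\begin{equation}\label{core1}
\|u\|_{X_1}^2\le C\|u\|\,\|(H-1)u\| .
\end{equation}
If $z\notin[0,\infty)$ and $\max\{|\Re z|,|\Im z|\}=1$, then
\begin{equation}\label{core2}
\|R_H(z)f\|_{X_1}\le C\|f\|_{X_1^*}.
\end{equation}
The constant $C$ depends only on $d,\gamma,M,K$.
\end{theorem}

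We begin with some facts which do not use \eqref{Z}. The potential is bounded outside each ball $B_\rho$. Hence the elements of $D(H)$ belong to $W^{2,2}(\{|x|>\rho\})$ for all $\rho>0$, and every function in $W^{2,2}(\R^d)$ which vanishes near $0$ belongs to $D(H)$. So if $u\in D(H)$ and $\chi$ is real, smooth, and constant near $0$ and near infinity, then $\chi u\in D(H)$ and
\begin{equation}\label{leibniz}
H(\chi u)=\chi Hu-2\nabla\chi\cdot\nabla u-(\Delta\chi)u,
\end{equation}
\begin{equation}\label{ims}
\langle H(\chi u),\chi u\rangle=\Re\int\chi^2(Hu)\bar u+\int|\nabla\chi|^2|u|^2 .
\end{equation}
If $\chi$ vanishes near $0$, the left side of \eqref{ims} equals $\int|\nabla(\chi u)|^2+V|\chi u|^2$. Take $\chi=1$ on $A_L$, supported in $\tilde A_L$, and use $|V|\le V+2M|x|^{-2}$. For $z\in\mathbb C$ and $f=(H-z)u$ we get
\begin{equation}\label{cacc}
\int_{A_L}\big(|\nabla u|^2+|V||u|^2\big)\le C(|z|+L^{-2})\|u\|_{\tilde A_L}^2+C\int_{\tilde A_L}|f||u| .
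\end{equation}

The next two statements handle the regions near the origin and away from it.

\begin{lemma}\label{inner}
Assume \eqref{Z}. Then $\PP_{(-\infty,0]}=0$. If $u\in D(H)$, $g=(H-1)u$ and $R\le1$, then
\begin{equation}\label{local}
\|u\|_{B_R}^2\le C_0R^2\big(\|u\|_{B_4}^2+\|u\|_{B_4}\|g\|_{B_4}\big),
\end{equation}
where $C_0$ depends only on $d,M,K$.
\end{lemma}

\begin{proof}
The first assertion follows by letting $\lambda\to0$ in \eqref{Z}. Write $u=\sum_{k\in\mathbb Z}u_k$ with $u_k=\PP_{(4^{k-1},4^k]}u$. Then
$$\|u_k\|_{B_R}\le KR2^k\min\{\|u\|,4^{1-k}\|Hu\|\},$$
and summation gives
\begin{equation}\label{Zprime}
\|u\|_{B_R}^2\le CR^2\|u\|\,\|Hu\|,\qquad R>0 .
\end{equation}
Apply this to $\chi u$, where $\chi=1$ on $B_1$ and $\chi$ is supported in $B_2$. By \eqref{leibniz},
$$\|\chi u\|\,\|H(\chi u)\|\le C\big(\|u\|_{B_2}^2+\|u\|_{B_2}\|g\|_{B_2}+\|\nabla u\|_{A_1}^2\big).$$
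The last term is estimated by \eqref{cacc} with $L=z=1$.
\end{proof}

\begin{proposition}\label{carleman}
Let $0<a\le1/2$ and $N\ge1$. There is $C_N$, depending only on $N,a,d,\gamma,M$, such that for $u\in W^{2,2}(\{|x|>a\})$ and $g=(-\Delta+V-1)u$,
\begin{multline}\label{carl}
N\int_{2a<|x|<4}|u|^2+\sup_{R\ge1}\frac1R\int_{R<|x|<2R}|u|^2\\
\le\frac{12}{\gamma a}\int_{a<|x|<2a}\big(|\nabla u|^2+U|u|^2\big)+C_N\int_{|x|>a}|g|\big(|u|+|\nabla u|\big).
\end{multline}
\end{proposition}

\begin{proof}
By density we may assume $u\in C_0^\infty(\R^d)$. Fix $R\ge1$, and let $\psi,\mu,\alpha,\beta$ be the functions of Lemma \ref{weights} in Appendix 2. Put
$$\varphi(r)=\int_{2a}^r\psi,\qquad w(r)=\exp\int_{2a}^r\mu,\qquad \zeta(r)=\min\Big\{1,\frac{r-a}a\Big\},\qquad b=\zeta w .$$
Then $w\le1$ and $\varphi\le0$ on $[a,2a]$, while $b\ge1$ and $\varphi\ge0$ on $[2a,\infty)$. By \eqref{w4}, the functions $b$, $\varphi$ and $\psi$ are bounded independently of $R$.

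We use these functions in inequality \eqref{mult} of Appendix 1, where $y=e^\varphi r^{\frac{d-1}2}u$. Since $b'\ge\mu b$, \eqref{w2} shows that its left side is at least
\begin{align*}
\int_a^\infty b\big(\alpha|y'|_\Sp^2+\beta|y|_\Sp^2-2Q|y|_\Sp|y'|_\Sp\big)dr&\ge\int_a^\infty b\Big(\beta-\frac{Q^2}\alpha\Big)|y|_\Sp^2\,dr\\
&\ge\frac14\int_{|x|>2a}\mu(1+\psi^2)|u|^2\,dx .
\end{align*}
On the right side, $\mathcal A\ge0$ and \eqref{w1} gives $b'-\gamma b/r\le\zeta'w\le a^{-1}\mathbf 1_{[a,2a]}$. Also
$$y'=e^\varphi r^{\frac{d-1}2}\Big(\partial_ru+\Big(\psi+\frac{d-1}{2r}\Big)u\Big).$$
Therefore
$$\frac14\int_{|x|>2a}\mu(1+\psi^2)|u|^2\le\frac1a\int_{a<|x|<2a}\big(|\nabla u|^2+U|u|^2\big)+C_N\int_{|x|>a}|g|\big(|u|+|\nabla u|\big).$$
By \eqref{w3}, $\mu(1+\psi^2)$ is at least $\gamma N$ on $(2a,4)$ and at least $\gamma/(2R)$ on $(R,2R)$. Using each bound in turn and adding, we obtain \eqref{carl}.
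\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Fix $a\le1/2$ with $8C_0a^2\le1$. For $u\in D(H)$ and $g=(H-1)u$ put
$$E=\|u\|_{B_4}\|g\|_{B_4}+\int_{|x|>a}|g|\big(|u|+|\nabla u|\big).$$
From \eqref{local} with $R=2a$, and from \eqref{cacc} with $L=a$,
$$\|u\|_{B_4}^2\le2\int_{2a<|x|<4}|u|^2+E,$$
$$\frac{12}{\gamma a}\int_{a<|x|<2a}\big(|\nabla u|^2+U|u|^2\big)\le C_1\big(\|u\|_{B_4}^2+E\big).$$
The constant $C_1$ does not involve $N$. We may therefore take $N=2C_1+2$ in \eqref{carl} and absorb $C_1\|u\|_{B_4}^2$ on the left. This gives
\begin{equation}\label{master}
\|u\|_{X_1}^2\le CE .
\end{equation}
Next we sum \eqref{cacc} over $L=2^ja$, $j\ge0$. For $|z|\le2$ and $f=(H-z)u$,
\begin{equation}\label{grad}
\begin{gathered}
\|\mathbf 1_{|x|>a}\nabla u\|^2\le C\|u\|^2+C\int|f||u|,\\
\|\mathbf 1_{|x|>a}\nabla u\|_{X_1}^2\le C\|u\|_{X_1}^2+C\int|f||u| .
\end{gathered}
\end{equation}

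\noindent\underline{Proof of \eqref{core1}}. If $\|g\|>\|u\|$ the estimate is trivial. Otherwise \eqref{grad} with $z=1$ gives $E\le C\|u\|\,\|g\|$, and we use \eqref{master}.

\noindent\underline{Proof of \eqref{core2}}. If $\Re z\ne1$, then $z$ is at distance at least $1$ from $[0,\infty)$, and the spectral theorem suffices. Let $z=1+i\epsilon$ with $0<|\epsilon|\le1$, and let $u=R_H(z)f$, so that $g=f+i\epsilon u$. Put $J=\|f\|_{X_1^*}\|u\|_{X_1}<\infty$. Then $|\epsilon|\,\|u\|^2=|\Im\langle f,u\rangle|\le CJ$, and by \eqref{grad}
$$|\epsilon|\,\|\mathbf 1_{|x|>a}\nabla u\|^2\le CJ,\qquad \|\mathbf 1_{|x|>a}\nabla u\|_{X_1}\le C\big(\|u\|_{X_1}+\|f\|_{X_1^*}\big).$$
Hence $E\le CJ+C\|f\|_{X_1^*}^2$, and \eqref{master} yields \eqref{core2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\ \medskip

\noindent\underline{Proof that a) implies b)}.
Let $u\in D(H)$ and $\Lambda^2=\|u\|\,\|(H-1)u\|$. From \eqref{core1} and \eqref{local}, and then from \eqref{cacc}, for all $L>0$,
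\begin{equation}\label{dyadic}
\|u\|_{B_L}^2\le C\min\{L,L^2\}\Lambda^2,\qquad \int_{A_L}\big(|\nabla u|^2+|V||u|^2\big)\le C\max\{1,L\}\Lambda^2 .
\end{equation}
Put $\Omega=(|V|^{1/2}+|x|^{-1})^{1/2}$. The Cauchy--Schwarz inequality gives $\|\Omega u\|_{A_L}^2\le CL\Lambda^2$, and so $\|\Omega u\|_X\le C\Lambda$.

Now write $u=\sum u_L$, $L\in2^{\mathbb Z}$, by means of a smooth dyadic partition of unity, with $u_L$ supported in $A_L$. By \eqref{dyadic},
$$\|D^{\frac12}u_L\|^2\le\|u_L\|\,\|\nabla u_L\|\le CL\Lambda^2 .$$
Off the diagonal, the kernel of $D^{1/2}$ is a multiple of $|x-y|^{-d-1/2}$. So for $L>4R$,
$$\|D^{\frac12}u_L\|_{B_R}\le CR^{\frac d2}L^{-d-\frac12}\|u_L\|_{L^1}\le CR^{\frac d2}L^{\frac{1-d}2}\Lambda .$$
We sum the first bound over $L\le4R$ and the second over $L>4R$, using $d\ge2$. The result is $\|D^{1/2}u\|_X\le C\Lambda$. By scaling,
\begin{equation}\label{stationary}
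\|D^{\frac12}u\|_X^2+\|\Omega u\|_X^2\le C\|u\|\,\|(H-\tau)u\|,\qquad u\in D(H),\ \tau>0 .
\end{equation}

Kato's theorem (\cite{K}, \cite[Theorem XIII.25]{RS}) states that if a bounded operator $T$ satisfies $\|T\PP_I\|^2\le C_*|I|$ for all bounded intervals $I$, then
$$\int_{-\infty}^\infty\|Te^{itH}u_0\|^2dt\le2\pi C_*\|u_0\|^2 .$$
Let $T$ be $R^{-1/2}\mathbf 1_{B_R}D^{1/2}\PP_{(0,n)}$ or $R^{-1/2}\mathbf 1_{B_R}\Omega\PP_{(0,n)}$. By \eqref{stationary}, with $\tau$ the midpoint of $I\cap(0,n)$, the hypothesis holds with $C_*$ independent of $R$ and $n$. This proves \eqref{smooth} and \eqref{weight} for the data $\PP_{(0,n)}u_0$. These converge to $u_0$ in $L^2$, and b) follows by weak lower semicontinuity.

\medskip\noindent\underline{Proof that b) implies a)}.
We use an elementary converse of Kato's theorem. Let $Y$ be $L^2(B_R)$ or $L^p(\R^d)$, let $T$ be the identity or $D^{1/2}$, and suppose that $\int\|Te^{itH}u_0\|_Y^2dt\le C_*\|u_0\|^2$ for all $u_0$. Then
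\begin{equation}\label{converse}
\|Tu\|_Y^2\le C_*\|u\|\,\|(H-\tau)u\|,\qquad u\in D(H),\ \tau\in\R .
\end{equation}
This is the inequality $\|\phi(0)\|_Y^2\le\|\phi\|_{L^2(\R;Y)}\|\phi'\|_{L^2(\R;Y)}$ for $\phi(t)=Te^{it(H-\tau)}u$. Thus \eqref{weight} implies
\begin{equation}\label{nec}
\|u\|_{B_R}^2\le CR^2\|u\|\,\|(H-\tau)u\|,\qquad u\in D(H),\ R>0,\ \tau\in\R .
\end{equation}

Let $\tau<0$ and choose $L$ with $ML^{-2}\le|\tau|/2$. Take $\chi$ in \eqref{ims} equal to $0$ on $B_L$ and to $1$ outside $B_{2L}$. Then
$$\tfrac12|\tau|\,\|\chi u\|^2\le\|u\|\,\|(H-\tau)u\|+CL^{-2}\|u\|_{B_{2L}}^2 .$$
Together with \eqref{nec} this gives $\|u\|\le C_\tau\|(H-\tau)u\|$, so $\tau$ is not in the spectrum. Hence $H\ge0$, and \eqref{Z} is \eqref{nec} with $\tau=0$ and $u=\PP_{[0,\lambda]}f$.

Suppose now that $d\ge3$ and that only \eqref{smooth} is known. For $\phi\in C_0^\infty(B_R)$ let $\Phi=D^{-1/2}\phi=c|x|^{1/2-d}*\phi$. Then $\Phi\in W^{1,2}$, $\|\Phi\|_{B_{4R}}\le CR^{1/2}\|\phi\|$, and $|\Phi(x)|\le CR^{d/2}|x|^{1/2-d}\|\phi\|$ for $|x|>2R$. Since $d>2$, it follows that $\|\Phi\|_{X^*}\le CR\|\phi\|$. From $\langle u,\phi\rangle=\langle D^{1/2}u,\Phi\rangle$ we get $\|u\|_{B_R}\le CR\|D^{1/2}u\|_X$. So \eqref{converse} again gives \eqref{nec}.

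\medskip\noindent\underline{Proof that \eqref{lower} implies a)}.
Now $H$ is the Friedrichs extension, and $H\ge0$ by the classical Hardy inequality. By scaling it is enough to show that
\begin{equation}\label{goal}
\|u\|_{B_R}\le CR\|f\|,\qquad u\in D(H),\ f=(H+1)u .
\end{equation}
We compare with the plane. Put $v(r,\theta)=r^{\frac{d-2}2}u(r\theta)$, $n(r)=|v|_\Sp$ and $F(r)=r^{\frac{d-2}2}|f(r\cdot)|_\Sp$. By \eqref{lower},
$$\int_0^\infty|v'|_\Sp^2\,r\,dr\le\langle Hu,u\rangle,$$
first for $u\in C_0^\infty(\R^d\setminus\{0\})$ and then by closure. Since $|n'|\le|v'|_\Sp$, we have $n'\in L^2(r\,dr)$. The equation reads
$$-v''-\frac{v'}r+v+\frac1{r^2}\Big(-\Delta_\theta+\frac{(d-2)^2}4+r^2V\Big)v=r^{\frac{d-2}2}f,$$
and the operator in parentheses is nonnegative. Where $n>0$ we have $nn'=\Re(v',v)_\Sp$ and $nn''\ge\Re(v'',v)_\Sp$. Hence $-n''-n'/r+n\le F$ there.

Regard $F$ as a radial function on $\R^2$, and let $G=(1-\Delta_{\R^2})^{-1}F$. Then $G\in W^{2,2}(\R^2)$ is radial and $0\le G\le C\|f\|$. Suppose that $\{n>G\}$ is not empty. On one of its components put $\sigma=n-G$, and use the variable $s=\log r$. Then $\partial_s^2\sigma\ge e^{2s}\sigma>0$, so $\partial_s\sigma$ is strictly increasing, and $\partial_s\sigma\in L^2(ds)$. At a finite endpoint $\sigma$ vanishes, and at an infinite one $\partial_s\sigma\to0$. So the limit of $\partial_s\sigma$ is $\ge0$ at the left endpoint and $\le0$ at the right one, a contradiction. Therefore $n\le C\|f\|$, and \eqref{goal} follows from $\|u\|_{B_R}^2=\int_0^Rn^2r\,dr$. \qed

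\begin{remark}
The proof of \eqref{stationary} uses \eqref{Z} only through \eqref{Zprime}, which also follows from \eqref{Z} with $\PP_{[-\lambda,\lambda]}$ in place of $\PP_{(-\infty,\lambda]}$. Under this weaker condition, which allows negative eigenvalues, b) holds for the data $\PP_{(0,\infty)}u_0$.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}
We only have to check that $V$ is admissible. If $\gamma>1$, then by \eqref{lower} we may replace $\gamma$ by $1$ after adding a multiple of $t^{-2}$ to $W$. So let $\gamma\le1$, and define
$$q(x)=-|x|^{-\gamma}\int_{|x|}^\infty t^{\gamma-1}W(t)\,dt,\qquad U=V-q .$$
Splitting the integral dyadically and using \eqref{W}, we get $|q|\le C|x|^{-2}$. By \eqref{virial},
$$\partial_r(r^\gamma U)=r^{\gamma-1}(\gamma V+r\partial_rV-W)\le0 .$$
Finally $r^\gamma U\ge r^\gamma V\ge-Cr^{\gamma-2}$, which tends to $0$ at infinity. Since $r^\gamma U$ is nonincreasing, $U\ge0$. \qed

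\begin{remark}\label{rough}
Let $V=U+q\ge0$ with $U$ only locally integrable in $\R^d\setminus\{0\}$, and let $H$ be the form sum. For $n\ge M$ the potentials $V_n=\min\{U,n|x|^{-2}\}+q$ are nonnegative and admissible with the same $\gamma$ and $M$, and they increase to $V$. By monotone convergence of forms, $e^{itH_n}\to e^{itH}$ strongly. The constants in b) do not depend on $n$, so \eqref{smooth} and \eqref{weight} hold for $H$.
\end{remark}

\section{Potentials satisfying a Hardy inequality}

\subsection{Estimates for the resolvent}
We prove Theorem \ref{res}. By scaling, with $\omega$ replaced by $s\omega(sx)$, we may normalize $z$ as in \eqref{core2}. Let $\sigma\ge0$ vanish outside $B_1$ and satisfy
\begin{equation}\label{sigma}
\|\sigma u\|^2\le C\langle(H+1)u,u\rangle,\qquad u\in D(H).
\end{equation}
We claim that if $f=\sigma h+f_1\in L^2$, then $u=R_H(z)f$ satisfies
\begin{equation}\label{claim}
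\|\sigma u\|+\|u\|_{X_1}\le C\big(\|h\|+\|f_1\|_{X_1^*}\big).
\end{equation}
Apply \eqref{sigma} to $\chi u$, with $\chi$ as in Lemma \ref{inner}, and use \eqref{ims}. This gives
\begin{equation}\label{sig2}
\|\sigma u\|^2\le C\|u\|_{B_2}^2+C\int_{B_2}|f||u| .
\end{equation}
If $h=0$, \eqref{claim} follows from \eqref{sig2} and \eqref{core2}. By duality, this case for $\bar z$ gives $\|R_H(z)\sigma h\|_{X_1}\le C\|h\|$. So if $f_1=0$, \eqref{sig2} yields $\|\sigma u\|^2\le C\|h\|^2+C\|h\|\,\|\sigma u\|$. The claim follows by linearity.

To prove \eqref{AH}, take $\sigma=|x|^{-1/2}\mathbf 1_{B_1}$. With $u_k$ as in Lemma \ref{inner}, we have $\|u_k\|_{B_R}\le(KR2^k)^{3/4}\|u_k\|$. Hence $\|u\|_{B_R}\le CR^{3/4}\|(H+1)^{1/2}u\|$, and summing over dyadic $R\le1$ gives \eqref{sigma}. Now use \eqref{claim} with $h=|x|^{1/2}f\mathbf 1_{B_1}$ and $f_1=f\mathbf 1_{|x|\ge1}$, noting that
$$\|u\|_X\le\|\sigma u\|+\|u\|_{X_1},\qquad \|h\|+\|f_1\|_{X_1^*}\le C\|f\|_{X^*}.$$

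Suppose next that $\|\omega u\|^2\le K_1\langle Hu,u\rangle$. Then $\sigma=\omega\mathbf 1_{B_1}$ satisfies \eqref{sigma}. Since $\omega\le|x|^{-1}$,
$$\|\mathbf 1_{|x|\ge1}\omega h\|_{X_1^*}\le C\|h\|,\qquad \|\mathbf 1_{|x|\ge1}\omega u\|\le C\|u\|_{X_1}.$$
So \eqref{claim} gives $\|\omega R_H(z)\omega h\|\le C\|h\|$ whenever $h,\omega h\in L^2$. Conversely, this bound at $z=-s<0$ gives $\|(H+s)^{-1/2}\omega h\|^2\le C\|h\|^2$. By duality $\|\omega u\|^2\le C\langle(H+s)u,u\rangle$, and we let $s\to0$. \qed

\subsection{Proof of Theorem \ref{str}}
Write $p=2d/(d-2)$.

\medskip\noindent\underline{Proof that \eqref{hardy} implies \eqref{strich}}.
Since \eqref{hardy} implies \eqref{Z}, Theorem \ref{res} bounds $|x|^{-1}R_H(z)|x|^{-1}$ uniformly. By the corollary to \cite[Theorem XIII.25]{RS}, such a bound implies
$$\big\||x|^{-1}e^{itH}u_0\big\|_{L^2_tL^2_x}\le C\|u_0\| .$$
The rest is the argument of \cite[Section 3]{BPST2}. Summing \eqref{cacc} over dyadic $L$, with $z=0$, and using \eqref{hardy}, we see that $D(H)\subset W^{1,2}(\R^d)$. As $C_0^\infty(\R^d\setminus\{0\})$ is dense in $W^{1,2}$, we have $Hu=-\Delta u+Vu$ in $W^{-1,2}$. So for $u_0\in D(H)$ and $u(t)=e^{itH}u_0$,
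$$u(t)=e^{-it\Delta}u_0+i\int_0^te^{-i(t-s)\Delta}Vu(s)\,ds .$$
By \cite[Theorem 10.1]{KT}, $e^{-it\Delta}$ maps $L^2$ to $L^2_tL_x^{p,2}$, and the Duhamel operator maps $L^2_tL_x^{p',2}$ to $L^2_tL_x^{p,2}$. H\"older's inequality in Lorentz spaces gives $\|Vu\|_{L^{p',2}}\le CM\||x|^{-1}u\|$. Since $L^{p,2}\subset L^p$, \eqref{strich} follows.

\medskip\noindent\underline{Proof that \eqref{strich} implies \eqref{hardy}}.
By \eqref{converse},
\begin{equation}\label{GN}
\|u\|_{L^p}^2\le C\|u\|\,\|(H-\tau)u\|,\qquad u\in D(H),\ \tau\in\R .
\end{equation}
Since $\|u\|_E\le CR\|u\|_{L^p(E)}$ for $E\subset B_{4R}$, this implies \eqref{nec}, and hence \eqref{Z}. We improve the exponent in \eqref{Z} by the classical hole filling argument.

Let $u$ be in the range of $\PP_{[0,1]}$, with $\|u\|=1$, and put $S(R)=R^p+\int_{B_R}|u|^p$. Then $S(1)\le C$. Let $\chi=1$ on $B_R$ be a standard cutoff supported in $B_{2R}$. We have $\|\chi u\|\le CRS(4R)^{1/p}$. By \eqref{leibniz} and \eqref{cacc} with $z=0$,
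$$\|H(\chi u)\|\le C\big(1+R^{-2}\|u\|_{\tilde A_R}\big)\le CR^{-1}\big(S(4R)-S(R/4)\big)^{1/p}.$$
Now \eqref{GN}, applied to $\chi u$ with $\tau=0$, bounds $(\int_{B_R}|u|^p)^2$ by $CS(4R)(S(4R)-S(R/4))$. The same bound is obvious for $R^{2p}$. Thus
$$S(R/4)^2\le CS(4R)\big(S(4R)-S(R/4)\big).$$
This forces $S(R/4)\le\delta S(4R)$ with a fixed $\delta<1$. By iteration, $S(R)^{1/p}\le CR^\epsilon$ for $R\le1$ and some $\epsilon>0$. So $\|u\|_{B_R}\le CR^{1+\epsilon}$ for all $R$, and by scaling
$$\|\PP_{[0,\lambda]}f\|_{B_R}\le C(R\sqrt\lambda)^{1+\epsilon}\|f\| .$$
For $u\in D(H)$, with $u_k$ as in Lemma \ref{inner}, it follows that
$$2^{-j}\|u\|_{C_j}\le C\sum_{k\in\mathbb Z}\min\big\{2^{\epsilon(j+k)},2^{-(j+k)}\big\}\,2^k\|u_k\| .$$
Young's inequality in $\ell^2(\mathbb Z)$ gives \eqref{hardy}. \qed

\section{Potentials without strict repulsion}

In this section $V$ is bounded and $D(H)=W^{2,2}(\R^d)$.

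\subsection{Proof of Theorem \ref{counter} a)}
For each integer $k\ge2$ let $\eta_k$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+k^{-2},\infty)$. Define
$$V(x)=\sum_{k\ge2}k^2R_k^{-2}\eta_k(|x|/R_k),\qquad R_2\ge1,\quad R_{k+1}\ge2kR_k .$$
The product of $|x|^2$ and the $k$-th term is at most $4k^2$, and it tends to $0$ uniformly on bounded sets as $R_k\to\infty$. So we can choose $R_k$ so large that this product is at most $2^{-k}\kappa(|x|)$. Then $V$ has the properties listed in a).

For $k\ge3$ let $V_k(x)=R_k^2V(R_kx)$, $H_k=-\Delta+V_k$ and $\epsilon_k=2R_{k-1}/R_k$. Then $\epsilon_k\to0$, and there are constants $c_k$ such that
$$V_k(x)=k^2\eta_k(|x|)+c_k\qquad\text{for }\epsilon_k\le|x|\le2k .$$
Let $\phi=r^{-\frac{d-1}2}v(r)Y(\theta)$ be a Dirichlet eigenfunction of $B_1$, with eigenvalue $\nu$, where $Y$ is a spherical harmonic of degree two. It is smooth and vanishes to second order at $0$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $s_k=(k^2+\nu)^{1/2}$. Put $v_k=v$ for $r\le1$, and
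$$v_k(r)=v'(1)\,\frac{\sin(s_k(r-1))}{s_k}\,\chi(r/k)\qquad\text{for }r>1 .$$
Since $v_k$ is $C^1$ at $r=1$, the function
$$u_k=\big(1-\chi(r/\epsilon_k)\big)\,r^{-\frac{d-1}2}v_k(r)Y(\theta)$$
belongs to $W^{2,2}$. As $\|v_k\|_{L^2(1,\infty)}=O(k^{-1/2})$, we have $u_k\to\phi\mathbf 1_{B_1}$ in $L^2$.

Let $\tau_k=c_k+s_k^2$ and let $k$ be large. In $B_1$, the function $(H_k-\tau_k)u_k$ is bounded uniformly in $k$ and supported in $|x|\le2\epsilon_k$. Outside $B_1$ it equals $r^{-\frac{d-1}2}Y$ times
$$(-v_k''-s_k^2v_k)+cr^{-2}v_k+k^2\eta_kv_k,\qquad c=c(d).$$
The first two terms are $O(1/k)$ and are supported in $[1,2k]$. The third is $O(1)$, because $|v_k|\le C(r-1)$, and it is supported in an interval of length $k^{-2}$. Hence $\|(H_k-\tau_k)u_k\|\to0$.

If \eqref{smooth} held for $V$, it would hold for every $V_k$ with the same constant. Then \eqref{converse} would give $\|D^{1/2}u_k\|_X\to0$. So $D^{1/2}(\phi\mathbf 1_{B_1})=0$, which is absurd. \qed

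\subsection{Proof of Theorem \ref{counter} b)}
We show that \eqref{smooth} bounds the length of the classical trajectories in a ball, and then we construct long trajectories.

Let $V$ be homogeneous of degree zero and smooth away from $0$, and assume \eqref{smooth}. Let $(x(s),\xi(s))$, $0\le s\le T$, solve $\dot x=2\xi$, $\dot\xi=-\nabla V(x)$, with $1\le|x(s)|\le e$. Put $P_h=-h^2\Delta+V$. By scaling, \eqref{smooth} holds for $h^{-2}P_h$ with the same constant $C$. After the change of variable $t=-hs$ it gives
\begin{equation}\label{semi}
\int_0^T\|(hD)^{\frac12}e^{-isP_h/h}u_0\|_{B_3}^2\,ds\le3C\|u_0\|^2 .
\end{equation}
The Schr\"odinger equation in which $V$ is replaced by its second order Taylor polynomial at $x(s)$ has an exact solution $\Psi_h(s)$ which is a normalized Gaussian of width $h^{1/2}$, centred at $x(s)$ and with frequency $\xi(s)/h$; see \cite{Hag}. The Taylor remainder is $O(|x-x(s)|^3)$ on all of $\R^d$, so $\|(ih\partial_s-P_h)\Psi_h\|=O(h^{3/2})$. By Duhamel's formula,
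$$u_h(s):=e^{-isP_h/h}\Psi_h(0)=\Psi_h(s)+O(h^{1/2})\quad\text{in }L^2 .$$
Let $\chi\in C_0^\infty(B_3)$, $0\le\chi\le1$, be equal to $1$ near $\overline{B_e}$. Then $(hD)^{1/2}(\chi\Psi_h)=|\xi(s)|^{1/2}\Psi_h+o(1)$ in $L^2$ as $h\to0$, and therefore
$$\|(hD)^{\frac12}u_h(s)\|_{B_3}\ge\big|\langle u_h(s),(hD)^{\frac12}(\chi\Psi_h(s))\rangle\big|\longrightarrow|\xi(s)|^{\frac12}.$$
By \eqref{semi} and Fatou's lemma, the length $2\int_0^T|\xi|\,ds$ of the trajectory is at most $6C$.

Now choose pairwise disjoint open caps $\Gamma_n\subset\Sp^{d-1}$, $n\ge1$. Since $d\ge3$, each $\Gamma_n$ contains a smooth embedded arc $\theta(\sigma)$, $0\le\sigma\le n$, parametrized by arc length. Consider the motion
$$x=r\,\theta(\sigma),\qquad r=e^{\sigma/n},\qquad \dot\sigma=e^{n\sigma}/r .$$
It stays in $1\le|x|\le e$ and its length is at least $n$. We have $\dot r=e^{n\sigma}/n$, so $\ddot r=r\dot\sigma^2$ and
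$$\ddot x\cdot\theta=\ddot r-r\dot\sigma^2=0 .$$
Thus $-r\ddot x/2$ is a vector field along the arc which is tangent to the sphere. There is $V_n\in C_0^\infty(\Gamma_n)$ with this gradient along the arc. To find it, in tubular coordinates, integrate the component along the arc, extend affinely in the normal directions, and cut off. Extended homogeneously of degree zero, $V_n$ satisfies $\ddot x=-2\nabla V_n(x)$.

Finally let $V=1+\sum\delta_nV_n$, with $\delta_n>0$ and $\delta_n\|V_n\|_{C^n(\Sp^{d-1})}\le2^{-n}$. Then $V\ge0$, and $V$ is smooth on the sphere. The $n$-th curve, with time rescaled by $\sqrt{\delta_n}$, is a trajectory for $V$. These trajectories have unbounded lengths, so \eqref{smooth} fails. \qed

\section{Appendix 1}

We derive the multiplier inequality used in Proposition \ref{carleman}. Let $\psi$ and $b\ge0$ be real Lipschitz functions on $[a,\infty)$ with $b(a)=0$, and let $\varphi'=\psi$. For $u\in C_0^\infty(\R^d)$ and $g=(-\Delta+V-1)u$ put
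$$y=e^{\varphi}r^{\frac{d-1}2}u(r\theta),\qquad h=e^\varphi r^{\frac{d-1}2}g(r\theta),\qquad \mathcal A=-r^{-2}\Delta_\theta+U(r\theta)\ge0,$$
$$M_1=M+\tfrac14|(d-1)(d-3)|,\qquad Q(r)=|\psi'(r)|+M_1r^{-2}.$$
Then
\begin{multline}\label{mult}
\int_a^\infty\Big[(b'+4b\psi)|y'|_\Sp^2+\big(b(1+\psi^2)\big)'|y|_\Sp^2-2bQ|y|_\Sp|y'|_\Sp\Big]dr\\
\le\int_a^\infty\Big(b'-\frac{\gamma b}r\Big)(\mathcal Ay,y)_\Sp\,dr+2\int_a^\infty b\,|(h,y')_\Sp|\,dr .
\end{multline}

Indeed, with $\tilde q=q+\frac{(d-1)(d-3)}{4r^2}$, the function $y$ solves
$$-y''+2\psi y'-(1+\psi^2)y+(\psi'+\tilde q)y+\mathcal Ay=h .$$
Multiply by $2b\bar y'$, take real parts and integrate over $(a,\infty)\times\Sp^{d-1}$. After an integration by parts, the first three terms give the first two terms of \eqref{mult}. The fourth is bounded below by means of $|\psi'+\tilde q|\le Q$. It remains to show that
\begin{equation}\label{mono}
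\int_a^\infty\Big[2b\,\Re(\mathcal Ay,y')_\Sp+\Big(b'-\frac{\gamma b}r\Big)(\mathcal Ay,y)_\Sp\Big]dr\ge0 .
\end{equation}
Let $G\ge0$ be bounded and nonincreasing on $[a,\infty)$, and let $F\ge0$ be Lipschitz, with bounded support and $F(a)=0$. Then $\int_a^\infty GF'\,dr\ge0$, because each set $\{G>t\}$ is an interval starting at $a$, on which the integral of $F'$ is nonnegative. For fixed $\theta$ we apply this twice, with
$$G=r^\gamma U(r\theta),\quad F=br^{-\gamma}|y|^2,\qquad\text{and}\qquad G=r^{\gamma-2},\quad F=br^{-\gamma}|\nabla_\theta y|^2 .$$
Adding and integrating in $\theta$ gives \eqref{mono}. No derivative of $U$ is needed.

\section{Appendix 2}

\begin{lemma}\label{weights}
Let $0<\gamma\le1$, $0<a\le1/2$, $M_1\ge0$, $N\ge1$ and $R\ge1$. There are positive functions $\psi$ and $\mu$ on $[a,\infty)$, with $\psi$ Lipschitz and $\mu$ measurable, such that if
$$\alpha=\mu+4\psi,\qquad \beta=\mu(1+\psi^2)+2\psi\psi',\qquad Q=|\psi'|+M_1r^{-2},$$
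then, almost everywhere,
\begin{gather}
\mu\le\gamma/r,\label{w1}\\
\beta\ge\tfrac12\mu(1+\psi^2),\qquad Q^2\le\tfrac12\alpha\beta,\label{w2}\\
\mu\psi^2\ge\gamma N\ \text{ on }(a,4),\qquad \mu=\gamma/r\ \text{ on }(R,2R).\label{w3}
\end{gather}
Moreover, with a constant independent of $R$,
\begin{equation}\label{w4}
\sup\psi+\int_a^\infty(\psi+\mu)\,dr\le C(\gamma,a,M_1,N).
\end{equation}
\end{lemma}

\begin{proof}
For $\rho\ge\max\{4,4M_1/\gamma\}$ define
$$\psi(r)=\frac\gamma8\begin{cases}(\rho/r)^{\gamma/4},&r\le\rho,\\(\rho/r)^2,&r>\rho,\end{cases}\qquad
\mu(r)=\begin{cases}\gamma/r,&r\le\rho\text{ or }R<r<2R,\\ \gamma\rho/r^2,&\text{otherwise.}\end{cases}$$
The number $m=a\psi(a)$ tends to infinity with $\rho$. We fix $\rho$, independently of $R$, so that $m\ge\max\{2M_1,1/\gamma,8\sqrt N\}$. Then \eqref{w1} and \eqref{w4} are clear. On $[a,\rho]$ the function $r\psi$ increases, so $r\psi\ge m$ there. In particular $\mu\psi^2\ge\gamma m^2/64$ on $(a,4)$, which gives \eqref{w3}. It remains to check \eqref{w2}.

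For $r<\rho$ we have $\psi'=-\gamma\psi/(4r)$, so $2\psi\psi'=-\mu\psi^2/2$. This is enough for the first inequality. Furthermore
$$Q\le\Big(\frac14+\frac{M_1}m\Big)\frac\psi r\le\frac\psi r,\qquad \alpha\beta\ge\frac{2\gamma\psi^3}r\ge2\gamma m\frac{\psi^2}{r^2}\ge2Q^2 .$$

For $r>\rho$ we have $\mu\ge\gamma\rho/r^2$. Hence $|\psi'|\le\mu/4$ and $M_1r^{-2}\le\mu/4$. Since $\psi\le1/8$, we get $|2\psi\psi'|\le\mu/16$, which gives the first inequality. Finally $Q^2\le\mu^2/4\le\alpha\beta/2$.
\end{proof}

\end{document}
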